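# Maximum cross-bifix-free codes of every sufficiently large length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(n,q)$ be the maximum size of a $q$-ary cross-bifix-free code of length $n$. We determine $C(n,q)$ exactly for all $q\ge2$ and all $n\ge n_0$, where $n_0$ is an absolute constant. The maximum is attained by a lexicographic code defined by a greedy expansion of $1$ with at most $2\log_q n+O(1)$ digits, and its size is computable in polynomial time. For fixed $q$ we deduce that
$$C(n,q)=\frac{q-1}{qe}\cdot\frac{q^n}{n-\log_q n+O_q(1)}.$$
We also show that the Gilbert–Levenshtein codes are exactly optimal for infinitely many lengths. Finally, we find the exact alphabet threshold in Blackburn's conjecture for all large $n$.

## 1. Introduction

A set $X\subseteq\{0,\dots,q-1\}^n$ is *cross-bifix-free*, or *non-overlapping*, if no nonempty proper prefix of a word of $X$ is a suffix of a word of $X$. Let $C(n,q)$ be the largest size of such a set, and put $\kappa=(q-1)/q$.

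### 1.1 Previous results

The main theorem of Chee, Kiah, Purkayastha and Wang [4] states that
$$\frac{\kappa}{e}\le\liminf_{n\to\infty}\frac{C(n,q)}{q^n/n}\le\limsup_{n\to\infty}\frac{C(n,q)}{q^n/n}\le\frac12 .$$
Their codes $\mathcal S_{k,q}(n)$, $2\le k\le n-2$, go back to Gilbert [6] and Levenshtein [7]. They consist of the words that begin with exactly $k$ zeros, end with a nonzero symbol, and contain no other run of $k$ zeros. The proof of the lower bound in [4] treats one length for each $k$, so it only bounds the limit superior. For general $n$ these codes give a constant that oscillates with the fractional part of $\log_q n$ (Levy and Yaakobi [9]).

Levenshtein [8] proved $C(n,q)\le(1-1/n)^{n-1}q^n/n$. For fixed $q$, the best previous upper bound is the recent theorem of Blackburn [2]:
$$C(n,q)\le\Big(\frac{\kappa}{e}+O(n^{-1/4})\Big)\frac{q^n}{n}.$$
This determines the limit superior. Blackburn also raises the possibility that the Gilbert–Levenshtein codes are exactly optimal for infinitely many $n$.

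The known exact results concern short lengths or large alphabets. If $I,J$ partition the alphabet, then $I^{n-1}J$ is cross-bifix-free. The largest code of this form has size
$$D(n,q)=\max_{a\in\{1,\dots,q-1\}}a(q-a)^{n-1}.$$
Blackburn [1] proved $C(n,q)=D(n,q)$ when $n\le3$ or $n\mid q$, and conjectured equality for all $q\ge q_0(n)$. Chee [3] recently proved this conjecture, with no explicit threshold, and asked for the least $q_0(n)$. Stanovnik, Moškon and Mraz [12], building on Fimmel et al. [5], reduced the general problem to an integer program. They solved it for $n=4$ and, by an exponential-time search, for small parameters.

### 1.2 New results

For real $\beta$ with $1<\beta<q$, the *greedy expansion of $1$ in base $\beta$* (Rényi [11], Parry [10]) is the sequence $d=(d_1,d_2,\dots)$ given by
$$y_0=1,\qquad d_j=\lfloor\beta y_{j-1}\rfloor,\qquad y_j=\beta y_{j-1}-d_j .$$
Its digits lie in $\{0,\dots,q-1\}$. Call a word of length $j\ge1$ *low* if it is lexicographically smaller than $d_1\cdots d_j$. Define the *threshold code*
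$$X_n(\beta)=\{w\in\{0,\dots,q-1\}^n:\ w\text{ is not low, but every nonempty proper suffix of }w\text{ is low}\}.$$
A word with a low prefix is low, so $X_n(\beta)$ is cross-bifix-free. Lemma 3.1 shows that
$$|X_n(\beta)|=[z^n]\frac{qz-1}{1-d_1z-d_2z^2-\cdots}.$$

**Theorem 1 (exact solution).** There are absolute constants $n_0$ and $K$ such that, for all $n\ge n_0$ and all $q\ge2$,
$$C(n,q)=\max_{1<\beta<q}|X_n(\beta)|.$$
The maximum is attained at a base $\beta$ whose expansion has $d_j=0$ for all $j>2\log_q n+K$.

Let $M(\beta)=\sum_{j\ge0}y_j\beta^{-j}$, the normalising constant of Parry's invariant measure, and put
$$\Psi(\beta)=\frac{(q-\beta)\beta^{n-1}}{M(\beta)}.$$

**Theorem 2 (asymptotics).**

(a) As $n\to\infty$, uniformly in $q\ge2$,
$$C(n,q)=\sup_{1<\beta<q}\Psi(\beta)+O(q^{n/4})=(1+o(1))\frac{\kappa q^n}{en}.$$

(b) For fixed $q$, as $n\to\infty$ through all integers,
$$C(n,q)=\frac{q-1}{qe}\cdot\frac{q^n}{n-\log_q n+O_q(1)}.$$
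The size of the explicit code $X_n(q-q/n)$ satisfies the same estimate.

Thus $nC(n,q)/q^n$ converges, and Blackburn's error term $O(n^{-1/4})$ is replaced by the true second-order term.

**Theorem 3 (the codes of [4]).** Fix $q$ and put $n_k=q^{k+1}/(q-1)$. For large $k$, the code $\mathcal S_{k,q}(n)$ has size exactly $C(n,q)$ whenever $n_k-\sqrt{n_k}\le n\le n_k-k^2$. Conversely, if it has size $C(n,q)$, then $n=n_k+O_q(\sqrt{n_k})$. Hence this construction is optimal for $\Theta_q(\sqrt x)$ of the lengths $n\le x$.

**Theorem 4 (the threshold in Blackburn's conjecture).** For all sufficiently large $n$, the least $q_0$ such that $C(n,q)=D(n,q)$ for every $q\ge q_0$ is
$$q_0(n)=(n-1)\big(\lfloor n/2\rfloor-1\big).$$

We do not compute $n_0$ or $K$. Together with Chee's theorem for the lengths $n<n_0$, Theorem 1 shows that a threshold code is optimal for all but finitely many pairs $(n,q)$.

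**Conventions.** Unless $q$ is declared fixed, all estimates are for $n\to\infty$ and are uniform in $q$. We write $f\gg g$ for $g=O(f)$, and $f\asymp g$ if both $f\gg g$ and $g\gg f$. The norm $\|F\|$ of a power series is the sum of the absolute values of its coefficients. It is submultiplicative. For a base $\beta$ we always write
$$\varepsilon=q/\beta-1 .$$

## 2. The integer program

The proofs of Theorems 1–4 use one external result.

**Proposition 2.1 ([12, Sections 3–4]).** For $n\ge3$, $C(n,q)$ is the maximum of $\sum_{i=1}^{n-1}\ell_ir_{n-i}$ over nonnegative integers $\ell_i,r_i$ $(1\le i<n)$ satisfying
$$\ell_1,r_1\ge1,\qquad \ell_1+r_1=q,\qquad \ell_i+r_i=\sum_{j=1}^{i-1}\ell_jr_{i-j}\quad(2\le i<n).\tag{1}$$

For any sequence $r=(r_1,r_2,\dots)$, padded with zeros if it is finite, define
$$\ell_i(r)=[z^i]\frac{qz-1}{1-\sum_jr_jz^j}\qquad(i\ge1).$$
The equations in (1) say that $(1-\sum\ell_iz^i)(1-\sum r_iz^i)\equiv1-qz\pmod{z^n}$. So $\ell_i=\ell_i(r)$ for $i<n$, and the objective equals $\ell_n(r)$.

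Call a sequence $r=(r_1,\dots,r_{n-1})$ of nonnegative integers *feasible* if $1\le r_1<q$ and $\ell_i(r)\ge0$ for all $i<n$. Call it *optimal* if also $\ell_n(r)=C(n,q)$.

Given any sequence $r$ and any $\beta>0$, put $\tau_j=1-\sum_{i\le j}r_i\beta^{-i}$ and $\tau(z)=\sum_{j\ge0}\tau_jz^j$. Then $1-\sum r_i\beta^{-i}z^i=(1-z)\tau(z)$. Substituting $z/\beta$ for $z$ gives
$$\beta^{-i}\ell_i(r)=[z^i]\Big(\frac{\varepsilon z}{1-z}-1\Big)\frac1{\tau(z)}.\tag{2}$$

When $r$ is the greedy expansion $d$ in base $\beta$, we write $\sigma$ in place of $\tau$. Thus $\sigma_j=y_j\beta^{-j}$ and $\sigma(1)=M(\beta)$. The $\sigma_j$ are nonincreasing, and $0\le\sigma_j<\beta^{-j}$ for $j\ge1$.

## 3. The size of a threshold code

**Lemma 3.1.** For every $n\ge1$, $|X_n(\beta)|=\ell_n(d)$.

*Proof.* We use the standard block decomposition for $\beta$-expansions. Greedy digits are lexicographically nondecreasing in the starting value, and $y_i\le y_0$. Hence $d_{i+1}\cdots d_{i+j}\le d_1\cdots d_j$ for all $i,j$.

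A *block* is a word $d_1\cdots d_{j-1}c$ with $0\le c<d_j$. There are $d_j$ blocks of length $j$. A word is low exactly when it begins with a block, and that block is then unique. By the inequality above, every nonempty suffix of a block is low.

Let $W_j$ be the set of words of length $j$ all of whose nonempty suffixes are low. By the preceding paragraph, these words are exactly the concatenations of blocks, each obtained once. So $\sum_j|W_j|z^j=1/(1-\sum d_jz^j)$.

There are $q|W_{n-1}|$ words of length $n$ whose nonempty proper suffixes are all low, and $|W_n|$ of them are low. Therefore $|X_n(\beta)|=q|W_{n-1}|-|W_n|=\ell_n(d)$. ∎

An integer base gives the reversal of a code $I^{n-1}J$. The expansion consisting of $k$ digits $q-1$ gives $\mathcal S_{k,q}(n)$, after each symbol $c$ is replaced by $q-1-c$. For $q=2$ and $n=9$, the expansion $1101$ gives $2\cdot55-96=14$ words. This is the optimal value that the construction of [4] misses.

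Put $R=q^{3/4}$.

**Lemma 3.2.** As $\varepsilon\to0^+$, uniformly in $q$,
$$\sum_{j\ge0}|\sigma_j-q^{-j}|R^j\to0.$$
In particular $1/M(\beta)-\kappa\to0$. For sufficiently small $\varepsilon$, the $j$th coefficients of $1/\sigma$ and $1/\sigma^2$ are $O(R^{-j})$, and
$$\beta^{-i}\ell_i(d)=\frac{\varepsilon}{M(\beta)}+O(R^{-i})\quad(i\ge1),\qquad |X_n(\beta)|=\Psi(\beta)+O(q^{n/4}).\tag{3}$$

*Proof.* For small $\varepsilon$ we have $\beta\ge q^{7/8}$. Both $\sigma_j$ and $q^{-j}$ lie in $[0,\beta^{-j}]$, so the $j$th term of the sum is at most $q^{-j/8}\le2^{-j/8}$. The term $j=0$ vanishes. It therefore suffices to show that each fixed term with $j\ge1$ tends to zero.

By passing to subsequences, we may assume that $q\to\infty$ or that $q$ is constant. In the first case, the bound $q^{-j/8}$ suffices. In the second, $\beta$ tends to $q$ from below, and induction on $j$ shows that eventually $d_j=q-1$ and that $y_j\to1$.

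On $|z|\le R$ we have $|(1-z/q)^{-1}|\ge1/2$. Hence $|\sigma(z)|\ge1/3$ there when $\varepsilon$ is small, and Cauchy's estimate gives the coefficient bounds.

Write $1/\sigma=\sum g_jz^j$. By (2),
$$\beta^{-i}\ell_i(d)=\varepsilon\sum_{j<i}g_j-g_i=\varepsilon/M(\beta)+O(R^{-i}).$$
Finally, $\varepsilon\beta^n/M(\beta)=\Psi(\beta)$ and $\beta^nR^{-n}\le q^{n/4}$. ∎

From now on let $p=C(n,q)/q^n$. Taking $\beta=q-q/n$ in (3) gives
$$p\ge\frac{\kappa-o(1)}{en}.\tag{4}$$

## 4. The shape of an optimal sequence

The *base* of a feasible sequence $r$ is the unique $\beta>0$ with $\sum r_i\beta^{-i}=1$. For this base, the numbers $\tau_j=\sum_{i>j}r_i\beta^{-i}$ are nonnegative and nonincreasing.

**Proposition 4.1.** The base of every optimal sequence satisfies $\varepsilon\asymp1/n$. Moreover, there is an absolute constant $\delta\in(0,1/400]$ with the following property. For large $n$, with $N=\lfloor\delta n\rfloor$, some optimal sequence satisfies
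$$r_i=0\quad(i>n-N)\qquad\text{and}\qquad\big\|\tau-(1-z/q)^{-1}\big\|=o(1).$$

The proof occupies this section. Inequality (6) is Blackburn's form [2] of Levenshtein's argument; see also Zakharov [13]. The truncation identity (10), and the use of a geometric mean to bound the error term, also follow [2]. There the weight is the fixed series $(1-z/q)/(1-z)$. Here we use a weight $H$ adapted to the solution, which together with (9) yields structural information.

### Step 1. Basic inequalities

Let $r$ be optimal. For $1\le i<n$ put $a_i=\ell_iq^{-i}$ and $b_i=r_iq^{-i}$. For $1\le m<n$ put
$$A_m=1-\sum_{i\le m}a_iz^i,\qquad B_m=1-\sum_{i\le m}b_iz^i,\qquad u_m=A_m(1),\qquad v_m=B_m(1).$$
Set $u_0=v_0=1$, $A=A_{n-1}$ and $B=B_{n-1}$. By (1),
$$A_mB_m=1-z+F_m,\qquad F_m=\sum_{i,j\le m<i+j}a_ib_jz^{i+j}.\tag{5}$$
In particular $AB\equiv1-z+pz^n\pmod{z^{n+1}}$. So $u_t=[z^t]B^{-1}$ and $v_t=[z^t]A^{-1}$ for $t<n$.

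Let $\xi$ be the least positive zero of $A_mB_m$. Then $\xi-1=F_m(\xi)\ge0$. Hence $u_m,v_m\ge0$ and
$$u_mv_m=F_m(1)\le\frac{\xi-1}{\xi^{m+1}}\le\frac1{em}.\tag{6}$$
Thus $u$ and $v$ are nonincreasing sequences in $[0,1]$. Since $a_i+b_i=[z^i]F_{i-1}$, we also have
$$a_i+b_i\le\frac1{e(i-1)}\le\frac1i\qquad(2\le i<n).\tag{7}$$

The positive zero of $B$ is $\rho=q/\beta=1+\varepsilon$, so (5) gives
$$\varepsilon=F_{n-1}(\rho)\ge p(1+\varepsilon)^n.\tag{8}$$
Hence $\varepsilon\ge p$ and $\varepsilon\ge p\binom n2\varepsilon^2$. By (4), $\varepsilon\asymp1/n$. In particular $1<\beta<q$ for large $n$.

We also need the window bound
$$u_{T-1}\sum_{t-T<j\le t}b_j\le\frac2t\qquad(2\le2T\le t<n).\tag{9}$$
To prove it, put $s=\lfloor t/2\rfloor$ and $k=t-s$. Modulo $z^{s+1}$,
$$B^{-1}\Big(v_k-\sum_{j=1}^sb_{k+j}z^j\Big)\equiv B^{-1}(1-z)\sum_{j=0}^sv_{k+j}z^j\equiv A\sum_{j=0}^sv_{k+j}z^j .$$
The coefficient of $z^s$ on the right is $v_t-\sum_{i\le s}a_iv_{t-i}$. This is nonnegative because $v_t=\sum_{i\le t}a_iv_{t-i}$. Therefore
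$$\sum_{j=1}^sb_{k+j}u_{s-j}\le v_ku_s\le v_su_s\le 2/t.$$
Keeping only the last $T$ terms on the left gives (9).

### Step 2. The last $N$ entries can be taken to be zero

The program (1) is symmetric in $\ell$ and $r$, so we may assume $b_1\ge a_1$. If $q=2$, then $\ell_1=r_1=1$ and $\ell_2+r_2=1$, so we may also assume $a_2=0$.

Define $H=\sum_{t<n}h_tz^t$ by $h_0=1$ and
$$h_t=\max\Big\{\sum_{j=1}^ta_jh_{t-j},\ \sum_{j=1}^tb_jh_{t-j}\Big\}.$$
In degrees below $n$, both $AH$ and $BH$ have nonnegative coefficients. In each degree $1\le t<n$, one of the two coefficients is zero. If $[z^t]BH=0$, then
$$h_t-h_{t-1}=[z^t]A\cdot BH\le0.$$
The other case is symmetric. So $h$ is nonincreasing, and $h_t\le h_1=b_1\le\kappa$ for $t\ge1$.

Let $n/2\le m<n$. Then $(A_m-A)(B_m-B)$ is divisible by $z^{n+1}$, so
$$F_m\equiv pz^n+(A_m-A)B+(B_m-B)A\pmod{z^{n+1}}.$$
Multiplying by $H$, we obtain
$$p=[z^n]F_mH-\sum_{m<i<n}\Big(a_i[z^{n-i}]BH+b_i[z^{n-i}]AH\Big)\le[z^n]F_mH.\tag{10}$$
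This calculation is valid for every feasible sequence, with $p$ replaced by $q^{-n}\ell_n(r)$.

Put $c=1/40$. Let $T$ be the least $t\ge1$ with $h_t<\kappa-c$, or $T=n$ if there is no such $t$.

*Claim 1. For $1\le t<T$ we have $[z^t]BH=0$, and hence $h_t=u_t$.*

For $t=1$ this follows from $b_1\ge a_1$. Let $2\le t<T$. By induction, $u_{t-1}=h_{t-1}\ge\kappa-c$. So
$$\sum_{j=1}^ta_jh_{t-j}\le a_t+\kappa(1-u_{t-1})\le a_t+\kappa-\kappa^2+c.$$
We check that $a_t<\kappa^2-2c$, using (7).

- If $q\ge3$, then $a_t\le1/e<4/9-1/20$.
- If $q=2$, then $a_2=0$, and $a_t\le1/(2e)<1/4-1/20$ for $t\ge3$.

The displayed sum is therefore less than $\kappa-c\le h_t$. So $h_t$ equals the second sum in its definition, which proves the claim.

*Claim 2. If $\delta\in(0,1/400]$ is a small enough absolute constant, then $T>\delta n$ for large $n$.*

Suppose $T\le\delta n$. Put $\gamma=1/100$, $m=\lfloor(1-\gamma)n\rfloor$ and $k=\lfloor\gamma n/2\rfloor$. By (10), (6) and the monotonicity of $h$,
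$$p\le\frac{\kappa-c}{em}+E,\qquad E=\sum_{\substack{i,j\le m\\ n-T<i+j\le n}}a_ib_j .$$
Both indices in $E$ exceed $\gamma n/2$. We bound $E$ in two ways.

For each $j$ there are at most $T$ values of $i$, and $\sum_{j>k}b_j\le v_k$. So (7) gives $E\le2Tv_k/(\gamma n)$.

For each $i$, apply (9) with $t=n-i\ge\gamma n\ge2T$. By Claim 1, $u_{T-1}\ge\kappa-c\ge1/4$. Since $\sum_{i>k}a_i\le u_k$, we get $E\le8u_k/(\gamma n)$.

Multiplying the two bounds and using (6) gives $E^2=O(\delta/n^2)$. Hence
$$enp\le\frac{\kappa-c}{1-\gamma}+O(\sqrt\delta)+o(1)\le\kappa-\frac1{100}+O(\sqrt\delta)+o(1).$$
For small $\delta$ this contradicts (4), which proves the claim.

Fix such a $\delta$, and put $N=\lfloor\delta n\rfloor$ and $m=n-N$. Replace $r_i$ by $0$ for all $i>m$, and recompute the $\ell_i$ from (1). The new sequence is feasible, and $F_m$ and $h_0,\dots,h_N$ are unchanged. By the two claims, the sum subtracted in (10) vanishes for the new sequence. Its objective is therefore at least the old one, so it too is optimal.

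From now on we work with this sequence. It satisfies
$$b_i=0\quad(i>n-N),\qquad u_N\ge1/4.$$

### Step 3. The $a_i$ vary slowly near $i=n$

From $A^{-1}B^{-1}\equiv(1-z)^{-1}\pmod{z^n}$ we get $\sum_{i\le N}v_iu_{N-i}=1$. Hence $\sum_{i\le N}v_i\le4$. Since $v$ is nonincreasing,
$$v_N=O(1/n),\qquad\sum_jjb_j\le\sum_{i<n}v_i=O(1).\tag{11}$$

Put $a_n=p$, $b_n=0$, $\hat A=A-pz^n$ and $V=B/(1-z)$. Modulo $z^{n+1}$ we have $\hat AV\equiv1$, and so $-z\hat A'\equiv\hat A^2\,zV'$. Multiplying by $1-z$ and comparing coefficients gives
$$ta_t-(t-1)a_{t-1}=\sum_{j=1}^t(v_{j-1}-jb_j)\,[z^{t-j}]\hat A^2\qquad(2\le t\le n).$$
We have $\|\hat A\|\le3$. With (7), this gives $[z^s]\hat A^2=O(1/s)$ for $1\le s<n$.

Let $n-N/2\le t\le n$, and split the sum in two.

- For $j\le n-N$ we have $t-j\ge N/2$. By (11), these terms total $O(1/n)$.
- For $j>n-N$ we have $b_j=0$ and $v_{j-1}=O(1/n)$. Since $\|\hat A^2\|\le9$, these terms also total $O(1/n)$.

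As $a_{t-1}=O(1/n)$, it follows that $a_t-a_{t-1}=O(n^{-2})$. Thus $a_{n-s}\ge p-O(s/n^2)$ for $1\le s\le N/2$.

Now $p\gg1/n$ and $\rho^{-s}\ge1-s\varepsilon$. So there is an absolute constant $L$ such that
$$a_{n-s}\rho^{n-s}\ge p\rho^n\,(1-Ls/n)_+\qquad(1\le s<n),\tag{12}$$
where $x_+=\max(x,0)$. We take $L$ large enough that the right side vanishes for $s>N/2$.

### Step 4. Conclusion

Grouping the terms of $F_{n-1}(\rho)$ by their factor $a_i$, equation (8) reads
$$\varepsilon=\sum_{j=0}^{n-2}a_{n-1-j}\,\rho^{n-1-j}\,\tau_j .$$
Use (12), the bound $\varepsilon\rho^{-n}\le1/(e(n-1))$, and (4). They give
$$\sum_{j\ge0}\tau_j\Big(1-\frac{L(j+1)}n\Big)_+\le\frac{\varepsilon\rho^{-n}}p\le\frac1\kappa+o(1)=\sum_{j\ge0}q^{-j}+o(1).\tag{13}$$

In the other direction, $v_j\ge a_1v_{j-1}\ge v_{j-1}/q$. So for each fixed $j$,
$$\tau_j=1-\sum_{i\le j}b_i\rho^i=v_j-o(1)\ge q^{-j}-o(1).$$
For every fixed $S$, (13) therefore yields
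$$\sum_{j<S}|\tau_j-q^{-j}|+\frac12\sum_{S\le j\le n/(2L)-1}\tau_j\le2^{1-S}+o(1).$$

The $\tau_j$ are nonincreasing and vanish for $j\ge n$. Hence, for large $n$, the whole tail $\sum_{j\ge S}\tau_j$ is at most $3L\sum_{S\le j\le n/(2L)-1}\tau_j$. It follows that
$$\|\tau-(1-z/q)^{-1}\|=O(2^{-S})+o(1).$$
Since $S$ is arbitrary, Proposition 4.1 is proved. ∎

## 5. Proof of Theorem 1

Let $r$ be the optimal sequence given by Proposition 4.1, and let $\beta$ be its base. Let $d$ be the greedy expansion of $1$ in the same base.

### 5.1 The sequence $r$ equals $d$

Put $\Delta_j=\tau_j-\sigma_j$ and $G=1/(\sigma\tau)=\sum G_tz^t$. By (2),
$$\beta^{-n}\big(\ell_n(d)-\ell_n(r)\big)=\sum_{j=0}^n\Delta_jw_{n-j},\qquad w_t=\varepsilon\sum_{s<t}G_s-G_t.\tag{14}$$

We first estimate the weights $w_t$. By Lemma 3.2 and Proposition 4.1, both $\sigma$ and $\tau$ are within $o(1)$ of $(1-z/q)^{-1}$ in norm. By the Neumann series, their inverses are within $o(1)$ of $1-z/q$. So $G$ is within $o(1)$ of $(1-z/q)^2$, and both $G/\sigma$ and $G/\tau$ are within $o(1)$ of the cubic polynomial $(1-z/q)^3$.

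By monotonicity, $j\tau_j\le2\sum_{i\ge j/2}\tau_i$. Hence the coefficients of $z\tau'$ are $O(1)$ in all degrees, and uniformly $o(1)$ in degrees at least $N/2-3$. The same holds for $z\sigma'$. The identity
$$zG'=-(G/\tau)\,z\tau'-(G/\sigma)\,z\sigma'$$
now shows that $tG_t=o(1)$ uniformly for $t\ge N/2$. Since $\varepsilon\asymp1/n$, we conclude that
$$w_t=O(1)\quad(t\ge0),\qquad w_t=\varepsilon(\kappa^2+o(1))\quad(t\ge N/2).\tag{15}$$

Suppose $r\ne d$, and let $k$ be the first index at which they differ. Then $k\le n-N$. Indeed, otherwise $\sigma_{n-N}=\tau_{n-N}=0$, and both sequences vanish after position $n-N$.

Since $\tau_k\ge0$, we have $r_k\le\beta y_{k-1}$, and so $r_k<d_k$. Thus
$$\Delta_j=0\ \ (j<k),\qquad\Delta_k\ge\beta^{-k},\qquad\Delta_j>-\beta^{-j}\ \ (j>k).$$
We claim that
$$\sum_j(-\Delta_j)_+\le\big(\tfrac12+o(1)\big)\beta^{-k}.\tag{16}$$

If $q\ge3$, the sum is at most $\beta^{-k}/(\beta-1)$, which gives (16).

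If $q=2$, then $d_k-r_k=1$, and
$$\beta^{k+1}\Delta_{k+1}=\beta+d_{k+1}-r_{k+1}.$$
This number exceeds $-1$ and is congruent to $\beta$ modulo $1$. Since $1<\beta<2$, it is at least $\beta-2=-o(1)$. The indices $j\ge k+2$ contribute at most $\beta^{-k-1}/(\beta-1)=(\frac12+o(1))\beta^{-k}$. So (16) holds in this case too.

For $j>n-N/2$ we have $\tau_j=0$, so $|\Delta_j|\le\beta^{-j}$. These indices contribute $O(\beta^{-k-N/2})=o(\varepsilon\beta^{-k})$ to (14). Applying (15) and (16) to the other indices gives
$$\beta^{-n}\big(\ell_n(d)-\ell_n(r)\big)\ge\varepsilon\beta^{-k}\big(\kappa^2/2-o(1)\big)>0.$$
By Lemma 3.1 this says $|X_n(\beta)|>C(n,q)$, which is impossible. Hence $r=d$ and $C(n,q)=|X_n(\beta)|$.

### 5.2 The expansion is short

Let $m\le n-N$ be the position of the last nonzero digit of $d$, and put $J=\lceil2\log_qn\rceil$. We may assume $m>J$.

Let $(j,\eta)$ be either $(J,+1)$ or $(m,-1)$. Let $r^*$ be obtained from $d$ by adding $\eta$ to $d_j$. Its entries are nonnegative, and $r_1^*\ge1$. Put
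$$\theta=\eta\beta^{-j}=O(n^{-2}),\qquad Z=(1-z)\sigma,\qquad Z^*=Z-\theta z^j .$$
The series $1-Z^*$ has no constant term and has nonnegative coefficients with sum $1+\theta$. By induction, $0\le[z^t](1/Z^*)\le(1+|\theta|)^t=O(1)$ for $t\le n$.

Recall that $\rho=1+\varepsilon$, so $(\rho z-1)/(1-z)^2=\sum_t(t\varepsilon-1)z^t$. By Lemma 3.2, for $0\le t\le n$,
$$f_t:=[z^t]\frac{\rho z-1}{Z^2}=\frac{t\varepsilon-1}{M(\beta)^2}+O(\varepsilon+R^{-t}).\tag{17}$$
In particular $f_t=O(1)$.

Multiply the identity
$$\frac1{Z^*}=\frac1Z+\frac{\theta z^j}{Z^2}+\frac{\theta^2z^{2j}}{Z^2Z^*}$$
by $\rho z-1$. We find that $\ell_i(r^*)=\ell_i(d)$ for $i<j$, and that for $j\le i\le n$,
$$\beta^{-i}\big(\ell_i(r^*)-\ell_i(d)\big)=\theta f_{i-j}+O(n\theta^2)=\theta\big(f_{i-j}+O(1/n)\big).\tag{18}$$

The right side of (18) is $O(n^{-2})$. On the other hand, for $i\ge J$, (3) gives
$$\beta^{-i}\ell_i(d)=\varepsilon/M(\beta)+O(n^{-3/2})\gg1/n .$$
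So $\ell_i(r^*)>0$ for $j\le i\le n$, and $r^*$ is feasible.

Since $d$ is optimal, (18) is nonpositive at $i=n$. The two choices of $(j,\eta)$ give
$$f_{n-J}\le O(1/n),\qquad f_{n-m}\ge-O(1/n).$$
As $n-m\ge N$, (17) gives $f_{n-J}-f_{n-m}=(m-J)\varepsilon/M(\beta)^2+O(1/n)$. Hence $m-J=O(1)$. This proves Theorem 1. ∎

In what follows, *the optimal base* means the base constructed in this section. It satisfies $\varepsilon\asymp1/n$.

**Computing $C(n,q)$.** For large $n$ and $q<n^2$, list the at most $q^Kn^2$ digit strings of length $\lfloor2\log_qn+K\rfloor$. Compute $\ell_1,\dots,\ell_n$ for each, and take the largest $\ell_n$ among the feasible strings. For $q\ge n^2$, Theorem 4 gives $C(n,q)=D(n,q)$, where the best $a$ is $\lfloor q/n\rfloor$ or $\lceil q/n\rceil$. In both cases the time is polynomial in $n$ and $\log q$.

## 6. Proof of Theorem 2

**(a)** Applying (3) to the optimal base gives $C(n,q)\le\sup\Psi+O(q^{n/4})$.

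For the reverse inequality, note that $M\ge1$, so $\Psi(\beta)\le q^n\varepsilon(1+\varepsilon)^{-n}$. Every $\beta$ with $\Psi(\beta)\ge\Psi(q-q/n)\gg q^n/n$ therefore has $\varepsilon=O(1/n)$. So (3) applies to it and gives $\Psi(\beta)\le C(n,q)+O(q^{n/4})$.

At the optimal base, $1/M(\beta)=\kappa+o(1)$ and $\varepsilon(1+\varepsilon)^{-n}\le1/(e(n-1))$. Together with (4), this gives the second equality.

**(b)** Fix $q$. In the rest of this section and in Section 7, implied constants may depend on $q$. Define
$$P_j(\beta)=1-(q-1)\sum_{i=1}^j\beta^{-i}=\frac{(q-1)\beta^{-j}-(q-\beta)}{\beta-1}.\tag{19}$$

Let $\beta$ be any base with $\varepsilon\asymp1/n$, and let $k$ be the number of initial digits of $d$ equal to $q-1$. Then $\sigma_j=P_j(\beta)$ for $j\le k$, and $0\le y_k<(q-1)/\beta$. By (19), these bounds on $y_k$ become
$$(q-1)/\beta<(q-\beta)\beta^k\le q-1 .$$
Hence $\beta^k\asymp n$ and $k=\log_qn+O(1)$. Also $\sum_{j>k}\sigma_j=O(1/n)$. Summing (19) over $0\le j\le k$ gives
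$$M(\beta)=\frac{(q-1)\beta}{(\beta-1)^2}-\frac{(k+1)\varepsilon\beta}{\beta-1}+O(1/n)=\frac{1-\varepsilon\log_qn}{\kappa}+O(1/n).$$

Put $n'=n-\log_qn$. Since $(1+\varepsilon)^{-n}=e^{-n\varepsilon}(1+O(1/n))$, (3) gives
$$|X_n(\beta)|=\kappa q^n\,\varepsilon e^{-n'\varepsilon}\,\big(1+O(1/n)\big).\tag{20}$$

We always have $\varepsilon e^{-n'\varepsilon}\le1/(en')$. Applying (20) to the optimal base therefore gives
$$C(n,q)\le\frac{\kappa q^n}{en'}\big(1+O(1/n)\big).$$
For $\beta=q-q/n$ we have $n'\varepsilon=1+O(n^{-1}\log n)$. Since $xe^{-x}$ is stationary at $x=1$, (20) gives the matching lower bound. ∎

The maximum of $xe^{-x}$ at $x=1$ is nondegenerate, so (20) also gives the following.
$$\text{If }\varepsilon\asymp1/n\text{ and }|X_n(\beta)|=C(n,q),\text{ then }n\varepsilon=1+O(n^{-1/2}).\tag{21}$$

## 7. Proof of Theorem 3

For $k\ge2$, let $\beta_k\in(1,q)$ be the zero of the increasing function $P_k$, and put $\varepsilon_k=q/\beta_k-1$. The remainders $(q-1)\sum_{i=1}^{k-j}\beta_k^{-i}$ lie in $[0,1)$ for $1\le j\le k$. So the greedy expansion in base $\beta_k$ consists of $k$ digits $q-1$. Therefore
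$$|X_n(\beta_k)|=|\mathcal S_{k,q}(n)|,\qquad M(\beta_k)=\sum_{j=0}^{k-1}P_j(\beta_k).$$

By (19), $\varepsilon_k\beta_k^{k+1}=q-1$. Since $\beta_k\ge\beta_2>1$, the number $\varepsilon_k$ is exponentially small in $k$. Thus $n_k\varepsilon_k=(1+\varepsilon_k)^{k+1}=1+O(k\varepsilon_k)$, that is,
$$1/\varepsilon_k=n_k+O(k).\tag{22}$$

**Necessity.** Suppose $|\mathcal S_{k,q}(n)|=C(n,q)$. By Lemma 3.1, the expansion in base $\beta_k$ is an optimal sequence. So $\varepsilon_k\asymp1/n$ by Proposition 4.1. Now (21) and (22) give $n=n_k+O(\sqrt{n_k})$.

**Sufficiency.** Let $n_k-\sqrt{n_k}\le n\le n_k-k^2$, with $k$ large. Put $\phi(x)=x(q-x)^{n-1}$, so that $\Psi(\beta)=\phi(q-\beta)/M(\beta)$. The function $\phi$ increases on $[0,q/n]$ and decreases on $[q/n,q]$.

By (22), the number $x_k=q-\beta_k=q/(n_k+O(k))$ satisfies
$$\frac qn\big(1-(1+o(1))n^{-1/2}\big)\le x_k<\frac qn .$$
On $[x_k,q/n]$ we have $(\log\phi)''=-(1+o(1))(n/q)^2$. Hence
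$$\frac{\phi(q/n)}{\phi(x_k)}\le1+\frac{1/2+o(1)}n.\tag{23}$$

Let $\beta$ be the optimal base, and suppose $\beta\ne\beta_k$. Its digits are at most $q-1$, so $\sigma_j\ge P_j(\beta)$ for all $j$.

*Case $\beta>\beta_k$.* Here $\sigma_j\ge P_j(\beta_k)$ for $j<k$, and $\sigma_k=\sum_{i>k}d_i\beta^{-i}>0$. The length bound in Theorem 1 then gives $\sigma_k\ge q^{-K}n^{-2}$. So $M(\beta)\ge M(\beta_k)+q^{-K}n^{-2}$. Also $\phi(q-\beta)<\phi(x_k)$.

*Case $\beta<\beta_k$.* Here $P_k(\beta)<0\le\sigma_k$. So one of the first $k$ digits is less than $q-1$, and $\sigma_k\ge P_k(\beta)+q^{-k}$. By (21) and (22), $\beta_k-\beta=O(n^{-3/2})$. The derivatives $P_j'$ are uniformly bounded near $q$, so
$$M(\beta)\ge M(\beta_k)+q^{-k}-O(kn^{-3/2})=M(\beta_k)\Big(1+\frac{1+o(1)}n\Big).$$
In the last step we used $q^{-k}=1/(\kappa n_k)$ and $M(\beta_k)=1/\kappa+o(1)$. This factor outweighs the one in (23).

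In both cases $\Psi(\beta_k)-\Psi(\beta)\gg q^nn^{-3}$. By (3), $|X_n(\beta_k)|>|X_n(\beta)|=C(n,q)$, a contradiction. Hence $\beta=\beta_k$.

The final assertion of the theorem follows because the $n_k$ grow geometrically. ∎

## 8. Proof of Theorem 4

Estimates are again uniform in $q$. In this section $a$ and $b$ are positive integers with $a+b=q$, and $\phi(x)=x(q-x)^{n-1}$ as before.

We use an expansion due to Chee [3]. If $r_1=b$ and $Y=\sum_{i\ge2}r_iz^i$, then
$$\ell_n(r)=\phi(a)+\sum_{j\ge1}[z^n]\,Y^j\frac{qz-1}{(1-bz)^{j+1}}.\tag{24}$$
Since $qz-1=az-(1-bz)$, for $j\ge1$ and $t\ge0$ we have
$$[z^t]\frac{qz-1}{(1-bz)^{j+1}}=b^{t-1}\binom{t+j-1}{j-1}\Big(\frac{at}j-b\Big).\tag{25}$$
Only degrees $t\le n-2$ contribute to (24). So, as Chee observed,
$$b\ge(n-2)a\quad\Longrightarrow\quad\ell_n(r)\le\phi(a)\le D(n,q).\tag{26}$$

We also use the function
$$g(x)=\frac{n-1}{2nx}+\frac1{3x^2}-\frac1{n-2},$$
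which is decreasing for $x>0$ and satisfies
$$g\Big(\frac{n-1}2\Big)=-\frac2{3n^2}+O(n^{-3}),\qquad g\Big(\frac{n-2}2\Big)=\frac1{3n^2}+O(n^{-3}).\tag{27}$$

### 8.1 Equality holds for $q\ge(n-1)(\lfloor n/2\rfloor-1)$

Let $\beta$ be the optimal base. Put $b=d_1=\lfloor\beta\rfloor$, $a=q-b$ and $y=\beta-b$. If $b\ge(n-2)a$, then (26) gives $C(n,q)=D(n,q)$.

Suppose instead that $b+1\le(n-2)a$. Then $q<(n-1)a$, so $a\ge\lfloor n/2\rfloor\ge(n-1)/2$. We have $M(\beta)\ge1+y/\beta\ge1+y/(b+1)$. Hence, with $Q=b+1$,
$$\log\frac{\Psi(\beta)}{\phi(a-1)}\le\log\frac a{a-1}+\log\Big(1-\frac ya\Big)+(n-1)\log\Big(1-\frac{1-y}Q\Big)-\log\Big(1+\frac yQ\Big).$$

The right side increases with $Q$, so the inequality remains true with $Q=(n-2)a$. For this value, $(n-1)/Q=1/a+1/Q$. Using $\log(1-x)\le-x-x^2/2$ and $\log(1+x)\ge x-x^2/2$, the right side is at most
$$\log\frac a{a-1}-\frac1a-\frac1Q-\frac{n-1}{2Q^2}\Big((n-3)y^2+(1-y)^2\Big).$$
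The last bracket is at least $(n-3)/(n-2)$. Expanding the logarithm and using (27), we get
$$a\log\frac{\Psi(\beta)}{\phi(a-1)}\le g(a)+O(n^{-3})\le-\frac1{2n^2}.$$

Since $a<q$ and $\Psi(\beta)\gg q^n/n$, it follows that $\phi(a-1)-\Psi(\beta)\gg q^{n-1}n^{-3}$. By (3), $\phi(a-1)>C(n,q)$. This is impossible, because $\phi(a-1)$ is the size of a code $I^{n-1}J$.

### 8.2 Equality fails for $q=(n-1)(\lfloor n/2\rfloor-1)-1$

Put $a=\lfloor n/2\rfloor-1$, so that $b=q-a=(n-2)a-1\asymp n^2$. Since $a-1<q/n<a$, we have $D(n,q)=\max\{\phi(a-1),\phi(a)\}$. Moreover
$$a\log\frac{\phi(a)}{\phi(a-1)}=a\log\frac a{a-1}+a(n-1)\log\Big(1-\frac1{(n-2)a}\Big)=g(a)+O(n^{-3}).$$
This is positive by (27), because $a\le(n-2)/2$. So $D(n,q)=\phi(a)$.

Let $\beta\in(b,b+1)$ satisfy $\beta=b+1/\beta$. Its greedy expansion is $(b,1)$, so we can apply (24) with $Y=z^2$.

By (25), the term $j=1$ equals $b^{n-3}\big((n-2)a-b\big)=b^{n-3}$. For $j\ge2$, the $j$th term has absolute value at most $b^{n-2j}n^{j-1}$, and these terms total $O(b^{n-3}/n)$. Therefore
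$$C(n,q)\ge|X_n(\beta)|=D(n,q)+b^{n-3}\big(1+O(1/n)\big)>D(n,q).$$
This completes the proof of Theorem 4. ∎
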